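\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,titlesec,enumitem,hyperref}
\setlist[enumerate]{itemsep=0pt}
\titleformat{\section}{\filcenter\bfseries\large}{\thesection.}{0.2cm}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.15cm}{}[.]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
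\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf\LARGE Short proofs of the structure theorems\\[2mm] for Serrin planar domains}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Keywords}: overdetermined problem, ring domain, mKdV hierarchy, Schwarz reflection, Jacobi elliptic functions}}

\begin{quote}
{\small\noindent{\bf Abstract}\hspace*{0.1cm}
Cerezo, Fern\'andez and Mira proved that the planar ring domains and periodic bands that solve Serrin's problem for $\Delta u+2=0$ come from algebro-geometric potentials of the mKdV hierarchy. They also constructed global families of such domains, which join radial annuli to necklaces of disks, and a flat band to a chain of disks. We give short, self-contained proofs of these three theorems. The algebro-geometric property follows from one induction on a quadratic recursion. Both families are obtained by cancelling a pole in a reflected function and applying Liouville's theorem. We also correct the description of the limit boundary curves when the symmetry group has order four.}
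\end{quote}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{The problem}
By Serrin's theorem \cite{Se}, a smooth bounded domain on which $\Delta u+2=0$ has a solution with constant Dirichlet and Neumann data is a ball. This rigidity is lost if the constants depend on the boundary component, or if the domain is unbounded. Let $\Omega\subset\R^2\equiv\C$ be a smooth domain with two boundary components, and consider the problem
\begin{equation}\label{serrin}
\Delta u+2=0\ \text{ in }\Omega,\qquad u=a_j,\quad \frac{\partial u}{\partial\nu}=b_j\ \text{ on }\partial_j\Omega,\quad j=1,2,
\end{equation}
where $a_j,b_j\in\R$ and $\nu$ is the outer unit normal.

\begin{definition}
Assume that \eqref{serrin} has a solution. If $\Omega$ is bounded, it is a \emph{Serrin ring domain}. If $\Omega$ is invariant under a non-zero translation, $a_1=a_2$ and $b_1=b_2$, it is a \emph{periodic Serrin band}.
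\end{definition}

Non-trivial examples were first found by perturbation: ring domains by Kamburov and Sciaraffia \cite{KS} and by Agostiniani, Borghini and Mazzieri \cite{ABM}, and bands by Fall, Minlend and Weth \cite{FMW} and by D\'avila, del Pino, Musso and Wheeler \cite{DDMW}. Cerezo, Fern\'andez and Mira \cite{CFM} then obtained three global theorems, which we reprove here. No result of \cite{CFM} is used in the proofs. They rely only on textbook facts about conformal maps, elliptic functions and Sobolev spaces.

\subsection{Serrin ring domains}
The first result is \cite[Theorem 1.2]{CFM}.

\begin{theorem}\label{th:rings}
For each integer $n\geq2$ there are continuous functions $\fh_0<\fh_1<0$ on $(0,1)$, with $(\fh_0,\fh_1)\to(-\pi,-\pi)$ as $\tau\to0$ and $(\fh_0,\fh_1)\to(-\infty,0)$ as $\tau\to1$, and Serrin ring domains $\Omega_{(s,\tau)}$ indexed by
$$\cW_0=\{(s,\tau):0<\tau<1,\ \fh_0(\tau)<s<\fh_1(\tau)\},$$
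with the following properties.
\begin{enumerate}
\item The family is real analytic in $(s,\tau)$. The symmetry group of each domain is dihedral of order $2n$, with center at the origin. In particular, no domain is radial.
\item Domains with different parameters are not similar.
\item As $(s,\tau)\to(\fh_0(\tau_0),\tau_0)$, the exterior boundary curve tends to a regular, real analytic closed curve with tangential self-intersections. For $n\geq3$ there are exactly $n$ of them. For $n=2$ the limit is taken in $\C\cup\{\infty\}$, and there is exactly one, at $\infty$.
\item As $(s,\tau)\to(\fh_1(\tau_0),\tau_0)$, the same holds for the interior boundary curve, with $0$ in place of $\infty$.
\item The family extends real analytically to the points $(\hat s,1)$, $\hat s<0$, where the domains are radial annuli.
\item As $(s,\tau)\to(-\pi,0)$, the domains tend to a necklace of $n$ congruent disks along the unit circle, each tangent to the next (half-planes, if $n=2$).
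\item The domains have explicit parametrizations in terms of elliptic functions.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{CFM} at one point: there, items (3) and (4) assert $n$ self-intersections also for $n=2$. We do not prove that assertion, because it fails for this family. The conformal maps in the appendix of \cite{CFM} are ours up to a change $g(z)\mapsto-g(-cz)$, $c>0$, and Proposition \ref{pro:curves} shows that for $n=2$ the curves stay embedded until they reach $0$ or $\infty$.

The proof in \cite[Sections 3--8]{CFM} postulates a foliation by capillary curves, derives a nonlinear ODE system from it, and reconstructs the domain and the solution from that system. We start instead from the conformal map, and obtain the boundary conditions from Liouville's theorem (Proposition \ref{pro:imm}). The resulting identity also yields embeddedness, and item (2) is read off from the poles of the map. We keep two ideas of \cite{CFM}: the change of variable in the period integral, and the study of the first parameter curve that is not strictly starshaped.

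\subsection{Periodic Serrin bands}
The same method proves \cite[Theorem 1.4]{CFM}, without the theorem of Ros and Sicbaldi \cite{RS} that was used there for embeddedness.

\begin{theorem}\label{th:bands}
There is a real analytic family of pairwise non-similar periodic Serrin bands
$$\Omega_\tau=\{(x_1,x_2):|x_2|<\varphi_\tau(x_1)\},\qquad \tau\in(0,1],$$
explicit in terms of elliptic functions, with $\varphi_\tau$ positive, periodic and real analytic. The function $\varphi_1$ is constant. For $\tau<1$, the only critical points of $\varphi_\tau$ in a period are one maximum and one minimum. As $\tau\to0$, the bands tend to a chain of tangent unit disks along the $x_1$-axis.
\end{theorem}

Hauswirth and Mira \cite{HM} have since shown that, up to similarity, there are no other Serrin bands with a positive solution vanishing on the boundary.

\subsection{The algebraic nature of Serrin domains}
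The mKdV operators are the differential polynomials $Q_n=Q_n[\eta]$ given by $Q_0=\eta$ and
\begin{equation}\label{mkdv}
Q_{n+1}'-\frac{\eta'}{\eta}Q_{n+1}=Q_n'''-\frac{\eta'}{\eta}Q_n''-4\eta^2Q_n'.
\end{equation}
This determines $Q_{n+1}$ up to a multiple of $\eta$, which is fixed by asking that each $Q_n$ be homogeneous of weight $2n+1$ when $\eta^{(j)}$ has weight $j+1$. For example, $Q_1=\eta''-2\eta^3$. The general structure theorem \cite[Theorem 1.5]{CFM} concerns the \emph{developing map} of $\Omega$, that is, its conformal parametrization by a vertical strip.

\begin{theorem}\label{th:kdv}
Let $g$ be the developing map of a Serrin ring domain or of a periodic Serrin band. Then $\eta=g''/(2g')$ is an algebro-geometric mKdV potential with real coefficients: there exist $\fm\geq0$ and $a_0,c_0,\dots,c_{\fm-1}\in\R$ such that
$$Q_{\fm}[\eta]=a_0+\sum_{j=0}^{\fm-1}c_jQ_j[\eta].$$
\end{theorem}

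As in \cite{CFM}, we show that all the harmonic functions $\im Q_n[\eta]$ solve the same linear boundary problem, whose solution space has finite dimension. This scheme goes back to Pinkall and Sterling \cite{PS} for constant mean curvature tori, and to Kilian and Smith \cite{KSm} for annuli. The difficulty is the boundary condition, which is of Robin type. In \cite[Section 10.3]{CFM} it is derived from a third order equation for a formal series, after which a study of monomials removes a constant of integration; \cite{HM} quotes that result. The sinh-Gordon analogue in \cite{KSm} uses Lax pairs and Sklyanin's $K$-matrix.

We generate the $Q_n$ by the quadratic recursion of Pinkall and Sterling, which appears in \cite{KSm} as the normalization of a determinant. Our observation is that the Robin condition, together with one companion identity, passes directly from $n$ to $n+1$ in this recursion (Proposition \ref{pro:robin}). Nothing is integrated, so no constant appears.

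\subsection{Structure of the paper}
Section \ref{sec:conf} writes \eqref{serrin} in conformal parameters. Sections \ref{sec:maps} to \ref{sec:proof} prove Theorem \ref{th:rings}, and Section \ref{sec:bands} proves Theorem \ref{th:bands}. Theorem \ref{th:kdv} is proved in Section \ref{sec:kdv}, which can be read right after Section \ref{sec:conf}.

\section{The Serrin condition in conformal parameters}\label{sec:conf}

Write $z=x+iy$ and $\cU=[s_1,s_2]\times\R$. A \emph{developing map} of a band $\Omega$ is a diffeomorphism $g:\cU\to\overline\Omega$ that is holomorphic in the interior. For a ring domain, $\cU$ is replaced by its quotient under some translation $z\mapsto z+iT$. Such maps exist by uniformization and the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}. If a band is invariant under a translation, then twice that translation preserves each boundary curve, and so corresponds to a vertical translation of $\cU$. Thus in both cases $g'$ has a period $iT$, and so do
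$$\omega:=\log|g'|,\qquad \eta:=\frac{g''}{2g'}=\frac12(\omega_x-i\omega_y).$$
The next two lemmas are known, see \cite{KSV,ABKT} and \cite[Section 2]{CFM}.

\begin{lemma}\label{lem:f}
Problem \eqref{serrin} is solvable in $\Omega$ for some constants if and only if there are $\beta_1,\beta_2\in\R$ and a smooth function $f$ on $\cU$, holomorphic in the interior, with
\begin{equation}\label{bc}
f=\bar g+\beta_j\frac{|g'|}{g'}\qquad\text{on }x=s_j,\quad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a solution, and $\zeta=x_1+ix_2$. Then $2u_\zeta+\bar\zeta$ is holomorphic. Since $2u_\zeta$ is the conjugate of $\nabla u$ and $\nu=\pm g'/|g'|$, the function $f=(2u_\zeta+\bar\zeta)\circ g$ satisfies \eqref{bc}. Conversely, given $f$, let
\begin{equation}\label{defv}
v=\re\int fg'\,dz-\tfrac12|g|^2.
\end{equation}
Then $\Delta v=-2|g'|^2$, and $v_x-iv_y=(f-\bar g)g'=\beta_j|g'|$ on $x=s_j$. So $v$ and $v_x/|g'|$ are constant on each boundary line. For a ring domain, $f$ is periodic because its boundary values are. Hence $v(z+iT)-v(z)$ is a constant, and it vanishes on the boundary. In both cases $u=v\circ g^{-1}$ is well defined and solves \eqref{serrin}.
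\end{proof}

\begin{lemma}\label{lem:omega}
Let $\Omega$ be a Serrin ring domain or a periodic Serrin band. On each line $x=s_j$, either $\omega$ is constant or there are $A,B\in\R$ such that
\begin{equation}\label{durham}
\omega_x=Ae^{\omega}+Be^{-\omega}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{bc} in $y$ and using $\partial_y\arg g'=\omega_x$, we get
\begin{equation}\label{hopf}
f'g'=-e^{2\omega}-\beta_je^{\omega}\omega_x\qquad\text{on }x=s_j.
\end{equation}
The holomorphic function $f'g'$ has real, periodic boundary values. So it is periodic and, by the maximum principle, a real constant. Now \eqref{hopf} gives the first alternative if $\beta_j=0$, and the second one otherwise.
\end{proof}

\section{Developing maps via elliptic functions}\label{sec:maps}

\subsection{Jacobi functions}
Let $K,K'$ be the complete elliptic integrals of modulus $k\in(0,1)$, and put
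$$\Lambda=2K\Z+2iK'\Z,\qquad \fc=K+iK',\qquad \cR=(0,K)\times(0,K').$$
\emph{Elliptic} will mean meromorphic and $\Lambda$-periodic. By Liouville's theorem, an elliptic function with at most one simple pole modulo $\Lambda$ is constant. We use the following properties of $\cd z=\sn(K-z)$, see \cite[Chapter XXII]{WW}.
\begin{enumerate}[label=(J\arabic*)]
\item The function $\cd$ is even, real on $\R$, and solves $(\cd')^2=(1-\cd^2)(1-k^2\cd^2)$. Its zeros $K+\Lambda$ and poles $\fc+\Lambda$ are simple, and $\cd^2$ is elliptic.
\item The function $\cd^2$ maps $\cR$ conformally onto the lower half-plane, and the vertices $K,0,iK',\fc$ to $0,1,k^{-2},\infty$.
\item The ratio $K'/K$ is strictly decreasing in $k$. The limit of $(K,K',\sn,\cd)$ is $(\frac\pi2,\infty,\sin,\cos)$ as $k\to0$, and $(\infty,\frac\pi2,\tanh,1)$ as $k\to1$. The convergence is locally uniform away from poles, and $K',\sn,\cd$ are analytic in $k$ up to $k=1$.
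\end{enumerate}

\subsection{A reflection lemma}
On the line $\re z=x$ we have $\bar z=2x-z$. We use this to continue the right-hand side of \eqref{bc} meromorphically, as is usual with Schwarz functions.

\begin{lemma}\label{lem:refl}
Let $a\in(0,K]$, and let $g,\psi$ be meromorphic in $\C$ and real on $\R$, with $g'=\psi^2$. Assume that the poles of $\psi$ are $a+\Lambda$ and its zeros are $\fc+\Lambda$, all simple, and that $\eta=\psi'/\psi$ is elliptic. Then, for each real $x\notin a+K\Z$, there are $\beta_x\in\R$ and a meromorphic function $f_x$ such that:
\begin{enumerate}[label=(\roman*)]
\item $f_x=\bar g+\beta_x|g'|/g'$ on the line $\re z=x$.
\item If $\ell\in\Lambda$ and $g(z+\ell)=Ag(z)+B$, then $f_x(z-\ell)=Af_x(z)+B$.
\item All poles of $f_x$ are simple and lie in $\fc+\Lambda$, and $f_x(a)=g(2x-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$f_x(z)=g(2x-z)+\beta_x\,\frac{\psi(2x-z)}{\psi(z)}.$$
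By the hypothesis on $x$, $\psi(2x-a)$ is finite and non-zero. So $g(2x-z)$ and the quotient have simple poles at $z=2x-a$ with real residues, and we choose $\beta_x$ to cancel them. Item (i) holds because $\bar\psi/\psi=|g'|/g'$. Since $\eta$ is elliptic, for each $\ell\in\Lambda$ there are constants $m,B$ with $\psi(z+\ell)=m\psi(z)$ and $g(z+\ell)=m^2g(z)+B$. This gives (ii), and hence the poles cancel at every point of $2x-a+\Lambda$. Any other pole of $f_x$ is a zero of $\psi$. Finally, the quotient vanishes at $z=a$.
\end{proof}

\subsection{The maps for ring domains}
Fix $n\geq2$. Given $\sigma\in(0,1)$, let $a\in(0,K)$ satisfy $\cd a=\sigma$, and define
\begin{equation}\label{defg}
w(z)=\frac{N}{\cd^2z-\sigma^2},\qquad g(z)=\exp\int_0^zw,
\end{equation}
where $N=-(\cd^2)'(a)=2\sigma\sqrt{(1-\sigma^2)(1-k^2\sigma^2)}$. The even elliptic function $w$ has simple poles at $\pm a$ with residues $\mp1$, and a double zero at $\fc$. So $g$ is meromorphic in $\C$, with simple poles at $a+\Lambda$ and simple zeros at $-a+\Lambda$. Its derivative $g'=wg$ has double poles at $a+\Lambda$, double zeros at $\fc+\Lambda$, and no others. Also, $g'(0)>0$ and $2\eta=w+w'/w$. Therefore Lemma \ref{lem:refl} applies to $g$.

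\begin{lemma}\label{lem:period}
There is a unique $\sigma=\sigma(k)$ such that $\int_0^{K'}w(iy)\,dy=\pi/n$. It extends analytically to $k=1$ with $\sigma(1)=1/n$, and tends to $\sin\frac{\pi}{2n}$ as $k\to0$.
\end{lemma}

\begin{proof}
By (J1), $(w')^2=w(w-e_1)(w-e_2)(w+e_3)$, where
$$e_1=\frac{N}{1-\sigma^2},\qquad e_2=\frac{k^2N}{1-k^2\sigma^2},\qquad e_3=\frac N{\sigma^2}.$$
By (J2), $w(iy)$ decreases from $e_1$ to $e_2$ on $[0,K']$. The substitution $w=e_1\cos^2\theta+e_2\sin^2\theta$ turns the integral into
$$2\int_0^{\pi/2}\sqrt{\frac{W}{1+W}}\,d\theta,\qquad W=\frac{\sigma^2\cos^2\theta}{1-\sigma^2}+\frac{k^2\sigma^2\sin^2\theta}{1-k^2\sigma^2}.$$
For each $k\in[0,1]$, this increases from $0$ to $\pi$ with positive derivative as $\sigma$ runs over $(0,1)$. It is continuous in $(\sigma,k)$ and analytic for $k>0$. It equals $\pi\sigma$ for $k=1$, and $2\arcsin\sigma$ for $k=0$. The lemma follows.
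\end{proof}

From now on $\sigma=\sigma(k)$. Then
\begin{equation}\label{sym}
g(\bar z)=\overline{g(z)},\qquad g(-z)=1/g(z),\qquad g(z+2iK')=e^{2\pi i/n}g(z).
\end{equation}

\subsection{Immersed Serrin ring domains}
Between consecutive real poles, $g$ increases from $-\infty$ to $\infty$ with $g'>0$. Thus
$$\mu(x):=g(a-2x)=1/g(2x-a)$$
is a decreasing diffeomorphism of each of $(-K,0)$ and $(0,K)$ onto $\R$, and its real zeros are $a+K\Z$. The equation
$$\mu(x^*)=\mu(x)$$
therefore defines an increasing diffeomorphism $x\mapsto x^*$ of $(0,K)$ onto $(-K,0)$, analytic in $(x,k)$. Let $\rho\in\R$ be the residue of $g$ at $a$, and put $E(z)=\rho\,(\eta(-a)-\eta(z))$.

\begin{proposition}\label{pro:imm}
If $0<|x|<K$ and $\mu(x)\neq0$, then $\mu(x)\,g\,f_x=E$. In particular, for $0<x<a$, the function $f=f_x=f_{x^*}$ is holomorphic on $[x^*,x]\times\R$ and satisfies \eqref{bc}.
\end{proposition}

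\begin{proof}
By Lemma \ref{lem:refl}, $gf_x$ is elliptic, with at most simple poles at $a$ and $\fc$, and its residue at $a$ is $\rho/\mu(x)$. The function $E$ has simple poles at the same points, with residue $\rho$ at $a$. Hence $\mu(x)gf_x-E$ is constant, and it vanishes at $-a$.
\end{proof}

By Lemma \ref{lem:refl}(i), this identity reads $E=\mu(x)(|g|^2+\beta_x|g'|/w)$ on the line $\re z=x$. Thus
\begin{equation}\label{real}
w\cdot\big(E-\mu(x)|g|^2\big)\in\R\qquad\text{at every $z=x+iy$ with }0<|x|<a,
\end{equation}
where the case $\mu(x)=0$ follows by continuity.

\section{Embeddedness}\label{sec:emb}

\subsection{The parameter curves}
Let $\gamma_x(y)=g(x+iy)$, $y\in\R/2nK'\Z$. For $|x|\leq a$ this is a regular analytic closed curve in $\C\cup\{\infty\}$, and it avoids $0$ and $\infty$ if $|x|<a$. By \eqref{sym}, $\gamma_{-x}$ is the inversion of $\gamma_x$ in the unit circle.

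On $\overline\cR\setminus\{a\}$ write $\int_0^zw=\log|g|+i\Theta$. By (J2) and the Cauchy--Riemann equations,
\begin{equation}\label{mono}
\Theta_x=-(\log|g|)_y=\im w>0\ \text{ in }\cR,\qquad \Theta_y=(\log|g|)_x=\re w.
\end{equation}
Moreover, $w>0$ on the open arc of $\partial\cR$ that goes from $a$ to $\fc$ through $0$ and $iK'$. So $\Theta=0$ on $[0,a)$. On the left side of $\cR$, $|g|=1$ and $\Theta$ increases from $0$ to $\pi/n$. On the open upper side, $\Theta=\pi/n$, $\Theta_y>0$ and $|g|>1$. It follows from \eqref{mono} that $\Theta>0$ and $|g|>1$ in $\cR$. Finally, $\Theta(a,0^+)=\pi/2$, since $w$ has residue $-1$ at $a$.

\begin{lemma}\label{lem:two}
For $0<x\leq a$, the function $\Theta_y(x,\cdot)$ has at most two zeros in $(0,K')$. For $x=a$ it has at most one.
\end{lemma}

\begin{proof}
The elliptic function $1/w(z)+1/w(2x-z)$ has two double poles modulo $\Lambda$, hence four zeros. It equals $2\re(1/w)$ on the line $\re z=x$. So each zero $y$ of $\Theta_y$ accounts for two zeros $x\pm iy$. If $x=a$, then $z=a$ is a further zero.
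\end{proof}

\begin{proposition}\label{pro:curves}
There is $\hat x\in(0,a]$, continuous in $k$, with these properties.
\begin{enumerate}[label=(\roman*)]
\item If $0\leq x<\hat x$, then $\Theta(x,\cdot)<\pi/n$ on $[0,K')$, and $\gamma_{\pm x}$ are embedded.
\item $\re w$ takes negative values on the line $x=\hat x$.
\item If $n\geq3$, then $\hat x<a$ and $\gamma_{\hat x}$ has exactly $n$ double points. If $n=2$, then $\hat x=a$ and the only double point of $\gamma_{\hat x}$ is $\infty$. All these double points are tangential.
\end{enumerate}
\end{proposition}

\begin{proof}
We first locate the finite double points of $\gamma_x$, for $0<x\leq a$. The function $|\gamma_x|$ is even, $2K'$-periodic, and strictly decreasing on $[0,K']$. So each of its values is taken only at the parameters $\pm y+2jK'$, for one $y\in[0,K']$, and there the argument of $\gamma_x$ is $\pm\Theta(x,y)+2\pi j/n$. For a fixed sign these points are distinct, and one sign suffices if $y\in\{0,K'\}$. Therefore the double points come from the values $y\in(0,K')$ with $\Theta(x,y)\in\frac\pi n\Z$, and each such $y$ gives $n$ of them.

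Let $n=2$, and put $\hat x=a$. The function $\Theta(a,\cdot)$ has the value $\pi/2$ at both ends of $(0,K')$, and is increasing near $K'$. This gives (ii). By Lemma \ref{lem:two} and Rolle's theorem, $\Theta(a,\cdot)<\pi/2$ on $(0,K')$. So $\gamma_a$ has no finite double point, and (i) follows from \eqref{mono}. The inverted curve $\gamma_{-a}$ passes through $0$ at $y=0$ and $y=2K'$, with opposite velocities by \eqref{sym}. This proves (iii).

Let $n\geq3$. For $0\leq x<a$ define
$$M(x)=\min_{0\leq y\leq K'}\frac{\pi/n-\Theta(x,y)}{K'-y},$$
where the quotient is $\Theta_y(x,K')$ at $y=K'$. This is continuous in $(x,k)$. We have $M(0)>0$, while $M<0$ near $a$ because $\Theta(a,0^+)>\pi/n$. The quotient is positive at $y=0$ and $y=K'$, and strictly decreasing in $x$ at the other values of $y$. Hence $M$ has a single zero $\hat x$ and changes sign there. So $\hat x$ is continuous in $k$, and (i) holds.

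The function $\Theta(\hat x,\cdot)$ attains its maximum $\pi/n$ at some $y_0\in(0,K')$, and again at $K'$. This gives (ii). Two such points $y_0$ would give three zeros of $\Theta_y$, so $y_0$ is unique by Lemma \ref{lem:two}. Thus $\gamma_{\hat x}$ has $n$ double points. At each of them both branches are tangent to the ray from the origin, since $\Theta_y(\hat x,y_0)=0$.
\end{proof}

\subsection{The domains}
Define $\check x\in(0,K)$ by $\check x^*=-\hat x$. It is also continuous in $k$.

\begin{proposition}\label{pro:domains}
We have $\check x<\hat x$. For $\check x<x<\hat x$, the restriction of $g$ to $[x^*,x]\times\R$ is the developing map of a Serrin ring domain, with exterior boundary $\gamma_x$ and interior boundary $\gamma_{x^*}$.
\end{proposition}

\begin{proof}
Since $w>0$ on $i\R$, Proposition \ref{pro:curves}(ii) gives a first $r\in(0,\hat x)$ such that $\re w$ vanishes at a point $z_0$ with $\re z_0=r$. This is a minimum of $\re w$ along that line, so $w(z_0)$ is imaginary and $w'(z_0)$ is real. Hence $w$ and $2\eta=w+w'/w$ are imaginary at $z_0$ and, by parity, at $-z_0$. As $w(z_0)\neq0$, equation \eqref{real} at $\pm z_0$ gives
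$$\mu(r)\,|g(z_0)|^2=\rho\,\eta(-a)=\mu(-r)\,|g(z_0)|^{-2}.$$
Here $|g(z_0)|>1$ and $\mu(r)>\mu(a)=0$. Thus $\mu(-r)>\mu(r)=\mu(r^*)$, and so $r^*>-r>-\hat x$. This proves $\check x<r<\hat x$.

Now let $\check x<x<\hat x$, so that $-\hat x<x^*<0$. Then $\gamma_x$ and $\gamma_{x^*}$ are Jordan curves, lying outside and inside the unit circle respectively. Both are homotopic to $\gamma_0$ in $\C\setminus\{0\}$, so they wind once around $0$. By the argument principle, $g$ maps the quotient of $[x^*,x]\times\R$ by $z\mapsto z+2niK'$ bijectively onto the closed region between them. Lemma \ref{lem:f} and Proposition \ref{pro:imm} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{th:rings}}\label{sec:proof}

Set $\tau=k$, $s=-4x$, $\fh_0=-4\hat x$ and $\fh_1=-4\check x$, and let $\Omega_{(s,\tau)}$ be the domain of Proposition \ref{pro:domains}. The factor $4$ only serves to match the normalization of \cite{CFM}. The family is analytic and given by \eqref{defg}, so item (7) holds. Items (3) and (4) follow from Proposition \ref{pro:curves}(iii), as the limit curves are $\gamma_{\hat x}$ and its inversion $\gamma_{-\hat x}$.

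\medskip
\emph{Proof of items (1) and (2):} By \eqref{sym}, each domain is invariant under conjugation and under the rotation of angle $2\pi/n$. So it suffices to consider a similarity $\zeta\mapsto A\zeta+B$ from the domain with data $(x,k)$ onto the one with data $(\tilde x,\tilde k)$. It preserves exterior boundaries, and thus lifts to a map $z\mapsto cz+z_1$ between the strips, with $c>0$. Then
\begin{equation}\label{similar}
\tilde g(cz+z_1)=Ag(z)+B\qquad\text{on }\C,
\end{equation}
by analytic continuation. Comparing poles, $c(a+\Lambda)+z_1=\tilde a+\tilde\Lambda$. By (J3), this forces $k=\tilde k$, $c=1$ and $z_1\in\Lambda$. Since $|\re z_1|=|\tilde x-x|<K$, we get $x=\tilde x$ and $z_1\in2iK'\Z$. So the parameters agree, and the similarity is a rotation about $0$ by a multiple of $2\pi/n$.

\medskip
\emph{Proof of item (5):} Let $d=K-a$, so that $\sn d=\sigma$. By (J3) and Lemma \ref{lem:period}, $g$, $K'$ and $d$ extend analytically to $k=1$, where $g(z)=e^{2z/n}$ and $\tanh d=1/n$. It remains to extend $x^*$. From $\mu'(x)/\mu(x)=-2w(a-2x)$ we have, along any path that avoids the poles,
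$$\frac{\mu(\xi)}{\mu(x)}=\exp\int_x^{\xi}\frac{2N\,dz}{\sigma^2-\sn^2(2z+d)}.$$
This is analytic up to $k=1$. There it equals $\mu_1(\xi)/\mu_1(x)$, where
$$\mu_1(x)=e^{-4x/n}\,\frac{\sinh(2x+2d)}{\sinh2x},$$
as one checks by taking logarithmic derivatives. The function $\mu_1$ is positive for $x>0$, and maps $(-\infty,-d)$ diffeomorphically onto $(0,\infty)$. By the implicit function theorem, $x^*$ extends analytically to $k=1$ for every $x>0$. This proves item (5).

As $k\to1$ we have $w\to2/n$ locally uniformly, so $\hat x\to\infty$ by Proposition \ref{pro:curves}(ii). Hence any fixed $x>0$ eventually satisfies $x^*>-\hat x$, that is, $\check x<x$. Therefore $(\fh_0,\fh_1)\to(-\infty,0)$.

\medskip
\emph{Proof of item (6):} Let $k\to0$, and put $\delta=\frac\pi{2n}$. Then $d\to\delta$ and $w\to\tan(z+\delta)-\tan(z-\delta)$. So, locally uniformly in the spherical metric,
$$g(z)\to g_0(z):=\frac{\cos(z-\delta)}{\cos(z+\delta)}=\frac{1+\tan\delta\tan z}{1-\tan\delta\tan z},\qquad \mu(x)\to\frac{\sin(2x+2\delta)}{\sin2x}.$$
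The last function has period $\pi/2$ and decreases strictly between its poles. Thus $x-x^*\to\pi/2$, and the convergence is uniform because $x^*$ is monotone. At $x=\check x$ this gives $\check x+\hat x\to\pi/2$. On the other hand, the limit of $\Theta$ is
$$\arg g_0=\frac\pi n-2\sin\frac\pi n\,\cos(2x)\,e^{-2y}+O(e^{-4y})\qquad\text{as }y\to\infty,$$
which exceeds $\pi/n$ for large $y$ if $\pi/4<x<\pi/2$. By Proposition \ref{pro:curves}(i), $\limsup\hat x\leq\pi/4$. Since $\check x<\hat x$, both tend to $\pi/4$. So $(\fh_0,\fh_1)\to(-\pi,-\pi)$, and our strips tend to $|x|\leq\pi/4$.

The tangent maps $|x|<\pi/4$ onto the unit disk. So $g_0$ maps this strip onto a disk $D$ (a half-plane if $n=2$), whose boundary meets the unit circle orthogonally at $g_0(\pm i\infty)=e^{\pm i\pi/n}$. The $n$ rotated copies of $D$ form the necklace.

It remains to control the necks, where $y$ is unbounded. For $0\leq x<\hat x$ and $Y\leq y\leq K'$, we get from \eqref{mono} and Proposition \ref{pro:curves}(i) that
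$$1\leq|g(x+iy)|\leq|g(x+iY)|,\qquad \Theta(0,Y)\leq\Theta(x,y)\leq\pi/n.$$
Taking $Y$ large and then $k$ small, all these values of $g$ are as close to $e^{i\pi/n}$ as we wish. By \eqref{sym}, the closed domains and their boundaries converge to the necklace and its boundary circles, in the Hausdorff distance of the sphere. \qed

\section{Periodic bands: proof of Theorem \ref{th:bands}}\label{sec:bands}

We now take $a=K$, $\psi=1/\cd$, and
$$g(z)=\int_0^z\frac{d\zeta}{\cd^2\zeta}.$$
There are no residues, since $\cd^2(z\pm K)=\sn^2z$ is even. So Lemma \ref{lem:refl} applies. Let $H(z)=-1/z+O(z)$ be the odd primitive of $1/\sn^2z$. As $g$ is odd, $g(z\pm K)=H(z)\pm C$ for a constant $C$. Also, $\eta(z+K)=-1/z+O(z)$.

Let $0<|x|<K$. By Lemma \ref{lem:refl}, the function $f_x+g-\eta$ is elliptic and regular at $K$, with value $g(2x-K)+C=H(2x)$. Its only possible pole is a simple one at $\fc$. Hence
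\begin{equation}\label{fband}
f_x=\eta-g+H(2x).
\end{equation}
Since $H$ increases from $-\infty$ to $\infty$ on $(0,2K)$ with $H'>0$, there is a unique $\xi\in(0,K)$ with $H(2\xi)=0$. The limit of $H$ is $z-\coth z$ at $k=1$ and $-\cot z$ at $k=0$. So $\xi$ is analytic on $(0,1]$, and $\xi\to\pi/4$ as $k\to0$. By \eqref{fband}, $f=\eta-g$ satisfies \eqref{bc} on $\cU=[-\xi,\xi]\times\R$.

We claim that $\re g'>0$ on $\cU$. This holds on $i\R$, where $g$ is imaginary. If the claim fails, there is by parity a first $r\in(0,\xi]$ such that $\re g'$ vanishes at a point $z_0$ with $\re z_0=r$. Then $g'(z_0)$ is imaginary and $g''(z_0)$ is real, so $\eta(z_0)$ is imaginary. By Lemma \ref{lem:refl}(i), the real part of \eqref{fband} at $z_0$ reads $H(2r)=2\re g(z_0)$. This is positive, as we see by integrating $\re g'$ horizontally from $i\R$. But $H(2r)\leq H(2\xi)=0$, a contradiction.

Since $\cU$ is convex, the claim shows that $g$ is injective on $\cU$. It also shows that $\re g>0$ and $\partial_y\im g>0$ on the line $x=\xi$. Moreover, $g(-\bar z)=-\overline{g(z)}$ and $g(z+2iK')=g(z)+2g(iK')$. So, with $\tau=k$, the interior $\Omega_\tau$ of $i\,g(\cU)$ has the form $\{|x_2|<\varphi_\tau(x_1)\}$, with $\varphi_\tau$ positive, periodic and analytic. By Lemma \ref{lem:f}, problem \eqref{serrin} is solvable in $\Omega_\tau$. The function $v$ in \eqref{defv} is even, because $f$ and $g$ are odd, and so $a_1=a_2$ and $b_1=b_2$.

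The family is analytic up to $k=1$, where $g(z)=z$ and the band is flat. For $k<1$, (J2) shows that $\partial_y\re g=-\im g'$ is negative in $\cR$, and vanishes on $x=\xi$ exactly when $y\in K'\Z$. This gives the statement on critical points. As the bands are symmetric, a similarity between two of them leads to \eqref{similar} with $c>0$. Comparing poles (there are none if $k=1$), we get $k=\tilde k$.

Finally, let $k\to0$. Then $g\to\tan$, which maps the limit strip $|x|<\pi/4$ onto the unit disk. The substitution $\cd^{-2}(iy)=\cos^2\theta+k^2\sin^2\theta$ gives
$$g(iK')=i\int_0^{\pi/2}\sqrt{\cos^2\theta+k^2\sin^2\theta}\,d\theta\to i,$$
so the period tends to $2$. For $0\leq x\leq\xi$ and $Y\leq y\leq K'$, monotonicity in $y$ gives
$$0\leq\re g(x+iy)\leq\re g(x+iY),\qquad \im g(x+iY)\leq\im g(x+iy)\leq\im g(iK'),$$
where we used that $\im g$ is constant on $y=K'$. As before, the necks shrink to points, and $\Omega_\tau$ tends to the chain of unit disks centered at $2\Z$. \qed

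\section{The mKdV hierarchy: proof of Theorem \ref{th:kdv}}\label{sec:kdv}

\subsection{A recursion without integration}
Following Pinkall and Sterling \cite{PS}, define differential polynomials in $\eta$ by $Q_0=\eta$ and
\begin{equation}\label{rec}
R_n=\sum_{l+j=n}Q_lQ_j+\sum_{l+j=n-1}\big(R_lR_j-Q_l'Q_j'\big),\qquad Q_{n+1}=Q_n''-2\eta R_n,
\end{equation}
where all indices are non-negative. Thus $R_0=\eta^2$.

\begin{lemma}\label{lem:rec}
We have $R_n'=2\eta Q_n'$, and the $Q_n$ are the mKdV operators.
\end{lemma}

\begin{proof}
If the identity holds for all indices below $n$, then
$$R_n'=2\sum_{l+j=n}Q_l'Q_j-2\sum_{l+j=n-1}Q_l'\big(Q_j''-2\eta R_j\big)=2Q_n'Q_0,$$
because the bracket is $Q_{j+1}$. It follows that $\big((Q_{n+1}-Q_n'')/\eta\big)'=-4\eta Q_n'$, which is \eqref{mkdv}. By \eqref{rec}, $Q_n$ and $R_n$ are homogeneous of weights $2n+1$ and $2n+2$.
\end{proof}

\subsection{The Robin condition}
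Let $\omega$ and $\eta$ be as in Section \ref{sec:conf}, and put $h_n=\im Q_n[\eta]$.

\begin{proposition}\label{pro:robin}
If \eqref{durham} holds along a vertical line, then along that line
$$\partial_xh_n=\big(Ae^{\omega}-Be^{-\omega}\big)h_n\qquad\text{for all }n\geq0.$$
\end{proposition}

\begin{proof}
We work on the line, and denote $\partial_y$ by a dot. Thus $\dot F=iF'$ for holomorphic $F$. Put $t=\omega_x$, $p=\omega_y$ and $\lambda=Ae^\omega-Be^{-\omega}$. Then
$$2\eta=t-ip,\qquad \dot t=p\lambda,\qquad \dot\lambda=pt.$$
We prove by induction the two identities
\begin{equation}\label{pair}
\im Q_n'=\lambda h_n,\qquad \im R_n=t\,h_n,
\end{equation}
the first of which is the statement. For $n=0$ we have $h_0=-p/2$, so $\im\eta'=-\dot t/2=\lambda h_0$ and $\im\eta^2=th_0$.

Assume \eqref{pair} for all indices $j\leq n$. For such a $j$, write $h=h_j$ and $r=\re R_j$, so that $Q_j'=\dot h+i\lambda h$ and $R_j=r+ith$. By \eqref{rec},
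\begin{equation}\label{next}
Q_{j+1}=-i\,\partial_y(\dot h+i\lambda h)-(t-ip)(r+ith)=(\lambda\dot h-tr)+i\,(pr-t^2h-\ddot h).
\end{equation}
By Lemma \ref{lem:rec}, $\dot r=-\im(2\eta Q_j')=p\dot h-t\lambda h$. Therefore
$$\im Q_{j+1}'=-\partial_y(\lambda\dot h-tr)=\lambda\,(pr-t^2h-\ddot h)=\lambda h_{j+1}.$$
For $j=n$ this is the first identity with index $n+1$. For the second one, take imaginary parts in \eqref{rec} and use the induction hypothesis:
$$\im R_{n+1}=2\sum_{l+j=n+1}h_l\re Q_j-2\sum_{l+j=n}h_l\big(\lambda\re Q_j'-t\re R_j\big).$$
By \eqref{next}, the bracket is $\re Q_{j+1}$. So all terms cancel except $2h_{n+1}\re Q_0=t\,h_{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:kdv}}
The functions $h_n$ are smooth and harmonic on the compact annulus $\mathcal A=\cU/iT\Z$. We apply Lemma \ref{lem:omega} to each boundary line. If \eqref{durham} holds there, all $h_n$ satisfy the Robin condition of Proposition \ref{pro:robin}. Otherwise $\omega$ is constant on the line, and so $\eta$ is real on it. A holomorphic function that is real on a vertical line has imaginary first derivative and real second derivative there. Hence, by \eqref{rec}, all $Q_n$ and $R_n$ are real on the line, and all $h_n$ vanish on it.

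In every case, Green's formula gives a constant $C$ such that
$$\int_{\mathcal A}|\nabla h|^2\leq C\int_{\partial\mathcal A}h^2$$
for all $h$ in the real span $V$ of the $h_n$. The inclusion $H^1(\mathcal A)\to L^2(\mathcal A)$ and the trace $H^1(\mathcal A)\to L^2(\partial\mathcal A)$ are compact. So the unit ball of $V$ for the $H^1$ norm is precompact, and $V$ has finite dimension. Therefore $h_{\fm}=\sum_{j<\fm}c_jh_j$ for some $\fm\geq0$ and $c_j\in\R$. The holomorphic function $Q_{\fm}-\sum_{j<\fm}c_jQ_j$ has zero imaginary part, so it is a real constant $a_0$. \qed

\begin{remark}
The proof also covers the capillary domains of \cite[Section 10.4]{CFM}. For these, $u-P_j$ vanishes and has constant normal derivative on $\partial_j\Omega$, where $P_j$ is an affine function minus $\kappa_j|\zeta|^2/2$, and $u+|\zeta|^2/2$ is not affine. In \eqref{bc}, $\bar g$ becomes $(1-\kappa_j)\bar g$ plus a constant, and in \eqref{hopf}, $e^{2\omega}$ acquires the factor $1-\kappa_j$. The constant $f'g'$ is non-zero by the last hypothesis, so Lemma \ref{lem:omega} still holds.
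\end{remark}

\section{Final discussion and open problems}

Our construction works because $g$ has one pole modulo $\Lambda$, which the single constant $\beta_x$ can cancel on every vertical line. For a map with several poles, one constant would have to cancel all of them, and this would restrict the line $x$. It would be interesting to know whether these restrictions can be met by an injective map. This is related to a question of \cite{CFM} that we leave open: \emph{is there a Serrin ring domain for which Theorem \ref{th:kdv} requires $\fm\geq2$?}

\end{document}
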